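# A verification proof of asymptotic optimality for the multiclass queue with finite buffers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atar and Shifrin proved that a dynamic $c\mu$ rule with a rejection threshold is asymptotically optimal for the multiclass G/G/1 queue with finite buffers in heavy traffic. We give a short, self-contained proof under the same hypotheses. Both bounds follow from one identity for the cost of the queue, and no limit of the controls or of the queue lengths is constructed. The argument also proves their conjectured lower bound under throughput time constraints.

## 1. Introduction

Atar and Shifrin [1, §§3–4] proved that the value of a Brownian control problem is an asymptotic lower bound for the cost of a multiclass queue with finite buffers. They also proved that an explicit policy attains this bound when each class has its own buffer. The Brownian problem reduces to one dimension [3], where it was solved by Harrison and Taksar [2]. The rejection index comes from Plambeck, Kumar and Harrison [4].

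**Known proofs.** The lower bound in [1] is a compactness argument. One integrates the controlled processes in time, takes a weak limit, differentiates it, and shows that the resulting larger class of controls has the same Brownian value. Related models have been treated by time stretching [5, 6], and Cohen [7] proposed the weak-M1 topology as a simpler substitute for both devices. Each method constructs a limiting control and checks that it is admissible.

For the upper bound, [1] stops the system at the first buffer overflow and proves that the workload converges to a reflected process. It then proves state space collapse by covering the workload range with small intervals and treating four cases. This approach was carried over to other models in [6, 8, 9]. I know of no simpler earlier proof.

**What is new.**

1. One identity (Proposition 3) gives both bounds. It rests on the central limit theorem over a single time step, and the lower bound follows from it by inspecting signs.
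2. State space collapse reduces to one observation: the low-priority class never holds much more than its optimal share of the workload. The stopping, the covering and the four cases disappear.
3. The conclusions are slightly stronger. The error of the policy is linear in its safety margin $\varepsilon$. The lower bound needs the buffer constraint only at fixed times, which settles the conjecture in [1, §5].

The proof also fills two gaps. General initial conditions are only sketched in [1]. The uniform integrability argument there uses a Lipschitz bound for the boundary terms of the two-sided Skorokhod map. That bound fails, since a bounded input that sweeps well past both barriers $k$ times has boundary terms of order $k$. Lemma 5 replaces it.

Applying the Bellman function before taking limits is a familiar idea, used for Markovian queues in [10], for example. Our one-step argument with a perturbed test function is in the spirit of Barles and Souganidis [11]. The excursion estimate in Lemma 4 is standard and also appears in [1]. The only outside tools are Donsker's theorem, elementary renewal theory, Itô's formula and the existence of reflected Brownian motion.

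## 2. The theorem

**The queue.** For each class $i=1,\dots,I$, let $(u_i(k))_{k\ge1}$ and $(v_i(k))_{k\ge1}$ be i.i.d. sequences of strictly positive variables with mean 1 and finite positive variance. All $2I$ sequences are independent. In system $n$ the interarrival and service times are $u_i(k)/\lambda_i^n$ and $v_i(k)/\mu_i^n$, with renewal counting processes $A_i^n$ and $S_i^n$. Here
$$\lambda_i^n=n\lambda_i+\sqrt n\,\hat\lambda_i+o(\sqrt n),\qquad \mu_i^n=n\mu_i+\sqrt n\,\hat\mu_i+o(\sqrt n),$$
where $\lambda_i,\mu_i>0$ and the loads $\rho_i=\lambda_i/\mu_i$ sum to 1. Each class is served in order of arrival.

A control specifies effort fractions $B_i^n(t)\ge0$ with $\sum_iB_i^n\le1$, and the number $Z_i^n(t)$ of class-$i$ arrivals rejected by time $t$. The queue lengths are
$$X_i^n=X_i^n(0)+A_i^n-S_i^n\circ T_i^n-Z_i^n\ge0,\qquad T_i^n(t)=\int_0^tB_i^n(s)\,ds.$$
The control is *admissible* if it is right-continuous with left limits (RCLL), is adapted to the history of arrivals and departures, and gives no effort to empty classes.

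Put $\hat X^n=X^n/\sqrt n$ and $\hat Z^n=Z^n/\sqrt n$. For fixed $\alpha>0$ and $h,r\in(0,\infty)^I$, the cost is
$$J^n=E\int_0^\infty e^{-\alpha t}\,[h\cdot\hat X^n\,dt+r\cdot d\hat Z^n]=E\int_0^\infty e^{-\alpha t}\,[h\cdot\hat X^n+\alpha\, r\cdot\hat Z^n]\,dt,$$
the two forms being equal by Tonelli's theorem.

Let $\mathcal X\subset\mathbb R_+^I$ be compact and convex, with nonempty interior and $0\in\mathcal X$. The initial states $\hat X^n(0)\in\mathcal X$ are deterministic and converge to $x_0$. Let $V^n$ be the infimum of $J^n$ over admissible controls that keep $\hat X^n$ in $\mathcal X$.

**The Brownian problem.** Set
$$\theta_i=1/\mu_i,\qquad m_i=\hat\lambda_i-\rho_i\hat\mu_i,\qquad \sigma_i^2=\lambda_i\big(\operatorname{Var}u_i(1)+\operatorname{Var}v_i(1)\big).$$
On any filtered space, let $\mathsf W$ be a Brownian motion for the filtration, with drift $m$ and covariance $\operatorname{diag}(\sigma_i^2)$. A control is an adapted RCLL pair $(\mathsf Y,\mathsf Z)$ such that $\theta\cdot\mathsf Y$ and all $\mathsf Z_i$ are nonnegative and nondecreasing, and
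$$\mathsf X=x_0+\mathsf W+\mathsf Y-\mathsf Z\in\mathcal X .$$
The value $V(x_0)$ is the infimum of $E\int_{[0,\infty)}e^{-\alpha t}[h\cdot\mathsf X\,dt+r\cdot d\mathsf Z]$, with $\mathsf Z(0-)=0$.

Put $\bar w=\max_{x\in\mathcal X}\theta\cdot x$, choose $i^*$ minimizing $r_i\mu_i$, and define
$$\bar r=r_{i^*}\mu_{i^*},\qquad \bar h(w)=\min\{h\cdot x:x\in\mathcal X,\ \theta\cdot x=w\}\quad(0\le w\le\bar w).$$
The function $\bar h$ is convex and lower semicontinuous, hence continuous. It is nondecreasing because $\bar h\ge0=\bar h(0)$. With $\bar m=\theta\cdot m$ and $\bar\sigma^2=\sum_i\theta_i^2\sigma_i^2$, write
$$Lg=\tfrac12\bar\sigma^2g''+\bar mg',\qquad \mathcal Ag=Lg-\alpha g.$$

The next lemma is essentially due to [2]. We prove it in §3 for completeness.

**Lemma 1.** *There are $w^*\in(0,\bar w]$ and $f\in C^2[0,\bar w]$ such that:*

- *$f'(0)=0$, $\ 0\le f'<\bar r$ on $[0,w^*)$, and $f'=\bar r$ on $[w^*,\bar w]$;*
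- *$\mathcal Af+\bar h\ge0$, with equality on $[0,w^*]$;*
- *$V(x)=f(\theta\cdot x)$ for all $x\in\mathcal X$.*

Thus $w^*$ is the free boundary point called $\mathbf x^*$ in [1].

**The policy $U_\varepsilon^n$ of [1].** Suppose $\mathcal X=\prod_i[0,b_i]$, and label the classes so that $h_1\mu_1\ge\dots\ge h_I\mu_I$. For $0<\varepsilon<\min_i b_i$, let $a_i=b_i-\varepsilon$ and $a^*=\min(w^*,\theta\cdot a)$.

- *Admission.* An arrival that would overflow its buffer is rejected. This is a *forced* rejection. Any other class-$i^*$ arrival is rejected if $\theta\cdot\hat X^n(t-)\ge a^*$. This is a *voluntary* rejection. All remaining arrivals are admitted.
- *Service.* The *low* class is the largest $i$ with $\hat X_i^n<a_i$, or $I$ if there is none. The other nonempty classes share the server in proportion to their $\rho_i$. If only the low class is nonempty, it gets the whole server.

**Theorem.**

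(i) *Every sequence of admissible controls such that*
$$\operatorname{dist}(\hat X^n(t),\mathcal X)\to0\quad\text{in probability for each }t>0\tag{1}$$
*satisfies $\liminf_nJ^n\ge V(x_0)$. In particular, $\liminf_nV^n\ge V(x_0)$.*

(ii) *Let $\mathcal X=\prod_i[0,b_i]$. Then $\limsup_nJ^n(U_\varepsilon^n)$ is finite for every $\varepsilon$, and there is a constant $C$ such that, for all small $\varepsilon$,*
$$\limsup_nJ^n(U_\varepsilon^n)\le V(x_0)+C\varepsilon .$$

In case (ii) it follows that $V^n\to V(x_0)$. By diagonalization, $U^n_{\varepsilon_n}$ is asymptotically optimal for a suitable sequence $\varepsilon_n\to0$.

## 3. Proof of Lemma 1

Let $K$ solve $\mathcal AK=0$ with $K(0)=0$ and $K'(0)=2/\bar\sigma^2$. It is a positive multiple of $e^{pw}-e^{-qw}$ with $p,q>0$, so $K'>0$. For continuous $\psi$, the solution of $\mathcal Ag=\psi$ with $g(w_0)=g'(w_0)=0$ is $\int_{w_0}^wK(w-y)\psi(y)\,dy$.

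The function
$$\Psi(w)=\frac{\bar r+\int_0^wK'(w-y)\bar h(y)\,dy}{\alpha K(w)},\qquad 0<w\le\bar w,$$
is continuous and tends to $\infty$ at 0. Let $f_0$ be its minimum and $w^*$ its smallest minimizer. Put
$$\varphi(w)=f_0+\int_0^wK(w-y)\big(\alpha f_0-\bar h(y)\big)\,dy .$$
Then $\mathcal A\varphi+\bar h=0$, $\varphi'(0)=0$ and $\varphi'=\bar r-\alpha K\,(\Psi-f_0)$. So $\varphi'\le\bar r$, with equality first at $w^*$.

Let $f=\varphi$ on $[0,w^*]$, continued linearly with slope $\bar r$. If $w^*<\bar w$, then $\varphi'$ has an interior maximum at $w^*$, so $\varphi''(w^*)=0$. Hence $f\in C^2[0,\bar w]$.

On $[w^*,\bar w]$ the function $\psi=\mathcal Af+\bar h=\mathcal A(f-\varphi)$ is convex and vanishes at $w^*$. If $\psi(w)<0$, then $\psi<0$ on $(w^*,w]$. This contradicts
$$0\le f'(w)-\varphi'(w)=\int_{w^*}^wK'(w-y)\psi(y)\,dy .$$

If $f'$ took a negative value, it would be negative between two zeros $w_1<w_2<w^*$. Then $f''(w_1)\le0\le f''(w_2)$. But $\frac12\bar\sigma^2f''=\alpha f-\bar h$ at both points, and $\alpha f-\bar h$ strictly decreases between them. So $f'\ge0$.

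For any Brownian control, Itô's formula for $e^{-\alpha t}f(\theta\cdot\mathsf X(t))$ now gives
$$f(\theta\cdot x_0)\le E\int e^{-\alpha t}[\bar h(\theta\cdot\mathsf X)\,dt+\bar r\,d(\theta\cdot\mathsf Z)]\le E\int e^{-\alpha t}[h\cdot\mathsf X\,dt+r\cdot d\mathsf Z].$$
Conversely, let $\mathsf Q$ be the reflection of $\theta\cdot(x_0+\mathsf W)$ in $[0,w^*]$, with upper boundary term $\mathsf R$ (including any initial jump). Let $\gamma:[0,\bar w]\to\mathcal X$ interpolate linearly between minimizers in the definition of $\bar h$, chosen on a grid. Take $\mathsf X=\gamma(\mathsf Q)$ and $\mathsf Z=\mu_{i^*}\mathsf R\,e_{i^*}$. This defines a control, since $\theta\cdot\mathsf Y$ is then the lower boundary term. The first inequality becomes an equality, and the gap in the second vanishes with the mesh. ∎

## 4. The cost identity

We drop the superscript $n$ on processes and write $\phi[s,t]=\phi(t)-\phi(s)$. Measure everything in units of work:
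$$Q_i=\theta_i\hat X_i,\quad R_i=\theta_i\hat Z_i,\quad \xi_i(t)=\theta_i\frac{A_i(t)-n\lambda_it}{\sqrt n},\quad \zeta_i(t)=\theta_i\frac{S_i(t)-n\mu_it}{\sqrt n}.$$
With $W_i=\xi_i-\zeta_i\circ T_i$,
$$Q_i(t)=Q_i(0)+W_i(t)+\sqrt n\,(\rho_it-T_i(t))-R_i(t).\tag{2}$$
Let $Q,R,W$ be the sums over $i$, and let $Y(t)=\sqrt n\,(t-\sum_iT_i(t))$ be the scaled idle time. Then $Y$ and $R$ are nondecreasing, and
$$Q=Q(0)+W+Y-R.\tag{3}$$

We recall two standard facts. Let $N$ be a renewal counting process whose gaps $u(k)$ have mean 1 and finite variance, and put $M(x)=\sum_{k\le x}(1-u(k))$. Then
$$\sup_{s\le t}\frac{|N(ns)-ns-M(ns)|}{\sqrt n}\to0\ \text{ in probability},\qquad E\sup_{s\le t}(N(s)-s)^2\le C(1+t).\tag{4}$$
Both follow from $M(N(s)+1)-1<N(s)-s\le M(N(s))$. The first uses Donsker's theorem and the law of large numbers. The second uses Doob's inequality and Wald's identity. In particular, $\xi_i$ and $\zeta_i$ converge in law to Brownian motions with drift.

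**For the rest of this section, fix admissible controls that satisfy (1) and have bounded costs.** For fixed $t$, the variables $Q_i(t)$, $R_i(t)$ and $W_i(t)$ are then bounded in probability. So (2) gives
$$T_i(t)\to\rho_it\quad\text{in probability}.\tag{5}$$

A *test function* is a $g\in C^2(\mathbb R)$ whose derivative has compact support. Let $P_t$ be the semigroup of Brownian motion with generator $L$.

**Lemma 2.** *For a test function $g$ and fixed $0\le s<t$,*
$$Eg\big(Q(s)+W[s,t]\big)-E\,P_{t-s}g(Q(s))\to0 .$$

*Proof.* By (4) and (5), at each fixed time $W-\tilde W\to0$ in probability, where
$$\tilde W(t)=\bar mt+\frac1{\sqrt n}\sum_i\theta_i\sum_{k\le n\lambda_it}\big(v_i(k)-u_i(k)\big).$$
Let $s'=s+n^{-1/4}$. The event $\Lambda=\{X_i(0)+A_i(s)+1\le n\lambda_is'\text{ for all }i\}$ has probability tending to 1.

The observed history determines the control until the next arrival or departure. So the path can be built, event by event, from the sequences $u_i,v_i$. Up to time $s$ this uses only indices $k\le X_i(0)+A_i(s)+1$. Hence $Q(s)1_\Lambda$ depends only on indices $k\le n\lambda_is'$, and is independent of $\tilde W[s',t]$.

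Finally, $\tilde W[s',t]-W[s,t]\to0$ in probability. By the central limit theorem, $Eg(w+\tilde W[s',t])\to P_{t-s}g(w)$. This convergence is uniform in $w$ because $g$ is bounded and Lipschitz. ∎

Fix a step $\delta\in(0,1)$. Write $t_\delta=(t-\delta)^+$ and $\delta'=(1-e^{-\alpha\delta})/\alpha\sim\delta$. A change of variables gives
$$\frac1{\delta'}\int_0^\infty e^{-\alpha t}\phi[t_\delta,t]\,dt=\alpha\int_0^\infty e^{-\alpha t}\phi(t)\,dt-\phi(0)\tag{6}$$
whenever $e^{-\alpha t}\phi(t)$ is integrable. Define
$$G(t)=g(Q(t))+\bar rR[t_\delta,t]-g\big(Q(t_\delta)+W[t_\delta,t]\big).$$
This compares the result of the last step with what the noise alone would have produced.

**Proposition 3.** *For every test function $g$,*
$$J^n=g(\theta\cdot x_0)+E\int_0^\infty e^{-\alpha t}\Big\{\big[h\cdot\hat X+\mathcal Ag(Q)\big]+\alpha\sum_i(r_i\mu_i-\bar r)R_i+\frac G{\delta'}\Big\}\,dt+e_{n,\delta},\tag{7}$$
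*where $\lim_{\delta\to0}\limsup_n|e_{n,\delta}|=0$.*

*Proof.* Apply (6) to $\phi(t)=E[g(Q(t))+\bar rR(t)]$. By Lemma 2,
$$\phi[t_\delta,t]=EG(t)+E\,(P_{t-t_\delta}g-g)(Q(t_\delta))+o(1)\qquad(n\to\infty).$$
The error is bounded by $2\|g\|_\infty$, so its discounted integral tends to 0.

Since $Lg$ is bounded and uniformly continuous, $P_\delta g-g=\delta Lg+o(\delta)$ uniformly. For $t<\delta$ the semigroup term is $O(\delta)$, so these times contribute $O(\delta^2)$ to its integral. Thus, up to an error of the stated kind, (6) reads
$$E\int_0^\infty e^{-\alpha t}\Big[\frac G{\delta'}+Lg(Q)\Big]dt=\alpha E\int_0^\infty e^{-\alpha t}\,[g(Q)+\bar rR]\,dt-g(\theta\cdot x_0).$$
Since $r\cdot\hat Z=\sum_ir_i\mu_iR_i$, this rearranges to (7). ∎

We apply (7) to $g=f\pm\iota\chi$, where $\iota>0$ is small and
$$\chi(w)=\bar rw-2f(w).$$

## 5. The lower bound

Pass to a subsequence along which $J^n$ tends to its lower limit, which we may assume finite. For $0<\iota<1/2$, let $g=f+\iota\chi$ on $[0,\bar w]$. Then $\iota\bar r\le g'\le(1-\iota)\bar r$. So $g$ extends to a test function with $0\le g'\le\bar r$ on all of $\mathbb R$.

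It follows that $g(w+y-z)+\bar rz\ge g(w)$ for all $w$ and all $y,z\ge0$. By (3), $G\ge0$. The sum in (7) is nonnegative by the definition of $\bar r$.

The function $x\mapsto h\cdot x+\mathcal Ag(\theta\cdot x)$ is continuous and bounded below on $\mathbb R_+^I$. By Lemma 1, it is at least $-\iota\max_{[0,\bar w]}|\mathcal A\chi|$ on $\mathcal X$. Therefore (1), (7) and Fatou's lemma give
$$\liminf_nJ^n\ge f(\theta\cdot x_0)-C\iota ,$$
with $C$ independent of $\iota$. Letting $\iota\to0$ proves (i). ∎

## 6. The upper bound

We now use the policy $U_\varepsilon^n$. Let $\Theta=\sum_i\theta_i$, and let $F$ be the part of $R$ due to forced rejections. Let $\omega(s,t)$ be the sum of the oscillations (supremum minus infimum) on $[s,t]$ of the $2I$ processes $\xi_i$ and $\zeta_i\circ T_i$.

The server idles only when $Q=0$. Starting (3) just before the last moment of idleness, or just before the last voluntary rejection, gives
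$$Y[s,t]>0\ \Longrightarrow\ Q(t)\le\omega(s,t),\tag{8}$$
$$(R-F)[s,t]>0\ \Longrightarrow\ Q(t)\ge a^*-\omega(s,t)-F(t)-\Theta/\sqrt n .\tag{9}$$

**Lemma 4.** *There is $C_0$, independent of $\varepsilon$, such that for each $H>0$, with probability tending to 1,*
$$Q(H)\le w^*+C_0\varepsilon,\qquad F(H)\le C_0\varepsilon,\qquad h\cdot\hat X(H)\le\bar h(Q(H))+C_0\varepsilon .$$

*Proof.* Put $c=\min_i\rho_i^2/3$ and $\eta=\varepsilon\min_i\theta_i/5$. Take $n$ so large that $2\Theta/\sqrt n\le\eta$. With probability tending to 1,
$$\omega(s,t)\le\eta+c\sqrt n\,(t-s)\qquad\text{for all }0\le s\le t\le H.\tag{10}$$
For $t-s\le n^{-1/4}$ this holds because $\xi_i,\zeta_i$ have continuous limits and $T_i$ is 1-Lipschitz. For longer intervals it holds because $\omega(0,H)$ is bounded in probability. The rest of the proof is deterministic, given (10).

A nonempty class $i$ other than the low class $\ell$ gets effort at least $\rho_i/(1-\rho_\ell)\ge\rho_i+3c$. So if $i$ is nonempty and not low throughout $[s,t]$, then (2) gives
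$$Q_i[s,t]+R_i[s,t]\le\eta-2c\sqrt n\,(t-s).\tag{11}$$

We also use the following estimate. Let $\phi$ be a right-continuous step function on $[t_0,H]$ with jumps of size at most $\eta$. Suppose that $\phi[s,t]\le d-c\sqrt n(t-s)$ whenever $\phi>l$ throughout $[s,t]$, where $d\ge0$. Going back to the start of the current excursion above $l$ gives
$$\phi(t)\le d+\max\{l+\eta,\ \phi(t_0)-c\sqrt n\,(t-t_0)\}.\tag{12}$$

*Workload.* If $Q>a^*$ on $[s,t]$, there is no idling and all class-$i^*$ arrivals are rejected. Hence
$$Q[s,t]\le(W-\xi_{i^*})[s,t]-\rho_{i^*}\sqrt n\,(t-s)\le\eta-c\sqrt n\,(t-s).$$
Put $t_1=\Theta\varepsilon/(c\sqrt n)$ and $t_2=\bar w/(c\sqrt n)$, and take $n$ so large that $2t_2\le H$. Since $Q(0)\le\bar w=\theta\cdot a+\Theta\varepsilon$, (12) gives
$$Q\le\theta\cdot a+2\eta\ \text{ on }[t_1,H],\qquad Q\le a^*+2\eta\ \text{ on }[t_2,H].\tag{13}$$

*Forced rejections.* The class-$i$ work arriving by time $t_1$ is $\xi_i(t_1)+\rho_i\sqrt n\,t_1\le C\varepsilon$. Suppose a forced class-$i$ rejection occurs at $t\in(t_1,H]$. Then
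$$Q_i(t)>\theta_ib_i-\eta\ge\theta_ia_i+4\eta .$$
Take the smallest $s\ge t_1$ such that $Q_i>\theta_ia_i+2\eta$ on $[s,t]$. By (13), at each time in $[s,t]$ some other class $k$ has $\hat X_k<a_k$. So $i$ is not low, and (11) applies.

If $s>t_1$, then $Q_i(s)\le\theta_ia_i+3\eta$, and (11) contradicts the last display. So $s=t_1$, and (11) gives $R_i[t_1,t]\le2\eta$. Taking the last such $t$ for each class yields $F(H)\le C\varepsilon$.

*State space collapse.* The cheapest way to store workload $w$ is to fill buffers $I,I-1,\dots$ in turn. Thus $\bar h(w)=\sum_ih_i\mu_i\Gamma_i(w)$, where
$$\Gamma_i(w)=\min\Big\{\Big(w-\sum_{k>i}\theta_kb_k\Big)^+,\ \theta_ib_i\Big\}.$$
Let $\phi=Q_i-\Gamma_i(Q)$. If $i$ is low, then $Q_k\ge\theta_k(b_k-\varepsilon)$ for all $k>i$, and so $\phi\le\Theta\varepsilon$. If $i$ is empty, then $\phi\le0$. Therefore (11) holds whenever $\phi>\Theta\varepsilon$ throughout $[s,t]$.

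For $t_2\le s\le t\le H$ we have $Q[s,t]\ge-\omega(s,t)-C\varepsilon$. This follows from (3) if there is no voluntary rejection in $(s,t]$, and from (9) and (13) otherwise. Since $\Gamma_i$ is nondecreasing and 1-Lipschitz, (10) and (11) give
$$\phi[s,t]\le C\varepsilon-c\sqrt n\,(t-s)\qquad\text{whenever }\phi>\Theta\varepsilon\text{ on }[s,t]\subset[t_2,H].$$
By (12), $Q_i(H)\le\Gamma_i(Q(H))+C\varepsilon$. Multiply by $h_i\mu_i$ and sum over $i$. ∎

To discard events of small probability we need one moment bound.

**Lemma 5.** *For all large $n$ and all $t\ge0$, $\ \|R(t)\|_{L^{3/2}}\le C_\varepsilon(1+t)^2$.*

*Proof.* Let $\kappa=\min(a^*,\min_i\theta_ia_i)$. For large $n$, rejections occur only in busy periods in which $Q$ reaches $\kappa$. Let $N$ count the busy periods $[s,s')$ of this kind with $0<s<s'\le t$. Applying (3) on each busy period gives
$$R(t)\le(N+2)\big(\bar w+\omega(0,t)\big).$$
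By (4), $\|\omega(0,t)\|_{L^2}\le C(1+t)$. By Hölder's inequality it suffices to show $\|N\|_{L^6}\le C_\varepsilon(1+t)$.

For each of the $2I$ processes $\xi_i,\zeta_i$, define *marks* as follows. Put $\nu_0=0$, and let $\nu_{j+1}$ be the first jump time at which the oscillation since $\nu_j$ is at least $\kappa'=\kappa/(4I)$. If $q$ is a jump time and the oscillation on $[p,q]$ is at least $\kappa'$, then $(p,q]$ contains a mark.

In a counted busy period, $Q(s)\le\Theta/\sqrt n\le\kappa/2$, so $W$ rises by at least $\kappa/2$. Hence one of the following holds for some $i$.

- The process $\xi_i$ rises by $\kappa'$ within $[s,s']$. The rise can be taken to end at a jump, because $\xi_i$ decreases between jumps.
- The process $\zeta_i$ oscillates by $\kappa'$ on $[T_i(s),T_i(s')]$. Here $T_i(s')$ is a jump time of $\zeta_i$, because no job is partly served at time $s'$.

Different busy periods therefore yield different marks, and $N$ is at most the total number of marks in $(0,t]$.

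For each process the gaps $\nu_{j+1}-\nu_j$ are i.i.d., by the renewal property. Convergence to Brownian motion gives $t_0>0$ with $P(\nu_1>t_0)\ge1/2$ for all large $n$. So $Ee^{-\nu_1}\le p_0<1$ uniformly, and $P(\nu_j\le t)\le e^tp_0^{\,j}$. This tail bound gives $\|N\|_{L^6}\le C_\varepsilon(1+t)$. ∎

**Proof of (ii).** By Lemma 5 the costs are bounded for large $n$, so §4 applies.

Extend $f$ and $\chi$ to fixed test functions, and put
$$\beta=(C_0+\Theta+1)\varepsilon,\qquad \iota=2\beta\,(\|f''\|_\infty+\|\chi''\|_\infty)/\bar r,\qquad g=f-\iota\chi .$$
Take $\varepsilon$ so small that $\iota\le1$ and $3\beta<w^*$. We have $g'(0)=-\iota\bar r$, and $g'=(1+\iota)\bar r$ on $[w^*,\bar w]$. By the choice of $\iota$,
$$g'\le0\ \text{ on }[-2\beta,2\beta],\qquad g'\ge\bar r\ \text{ on }[w^*-2\beta,\ \bar w+2\beta].\tag{14}$$

Let $\mathcal E_t$ be the event that the conclusions of Lemma 4 hold with $H=t$, and that $\omega(t_\delta,t)\le\beta$. We bound the three terms in (7) on $\mathcal E_t$. Below, $C$ does not depend on $\varepsilon,\delta,n$ or $t$.

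The first term is at most $(\bar h+\mathcal Af)(Q(t))+C\varepsilon$. This is $O(\varepsilon)$, because $\bar h+\mathcal Af$ vanishes on $[0,w^*]$ and is Lipschitz on $[w^*,\bar w]$. The second term is at most $CF(t)=O(\varepsilon)$, because only class $i^*$ is rejected voluntarily.

For the third, let $y=Y[t_\delta,t]$ and $z=(R-F)[t_\delta,t]$. By (3),
$$q:=Q(t)-y+z=Q(t_\delta)+W[t_\delta,t]-F[t_\delta,t]\in[-2\beta,\ \bar w+\beta].$$
If $y>0$, then $Q(t)\le\beta$ by (8). If $z>0$ and $n$ is large, then $Q(t)\ge w^*-2\beta$, by (9) and $a^*\ge w^*-\Theta\varepsilon$. So at most one of $y,z$ is positive, and in every case (14) gives $g(Q(t))+\bar rz\le g(q)$. Hence
$$G(t)\le CF[t_\delta,t]\qquad\text{on }\mathcal E_t.$$

Off $\mathcal E_t$, the expression in braces in (7) is at most $C(1+R(t))/\delta$. Apply (6) to $F$, and use $F(t)\le C_0\varepsilon+R(t)1_{\mathcal E_t^c}$. We obtain
$$J^n\le V(x_0)+C\varepsilon+\frac C\delta\int_0^\infty e^{-\alpha t}E\big[(1+R(t))1_{\mathcal E_t^c}\big]\,dt+e_{n,\delta}.\tag{15}$$

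By Hölder's inequality and Lemma 5, the expectation is at most $C_\varepsilon(1+t)^2P(\mathcal E_t^c)^{1/3}$. By (5), each summand of $\omega(t_\delta,t)$ converges in law to the oscillation of a Brownian motion with drift over an interval of length at most $\delta$. Such an oscillation has eighth moment $O(\delta^4)$. With Lemma 4, this gives
$$\limsup_nP(\mathcal E_t^c)\le C_\varepsilon\delta^4\qquad\text{for every }t>0.$$
By the reverse Fatou lemma, the upper limit in $n$ of the integral term in (15) is at most $C_\varepsilon\delta^{1/3}$. Letting $n\to\infty$ and then $\delta\to0$ proves (ii). ∎

## 7. Throughput time constraints

In [1, §5], following [4], the buffer constraint is replaced by *asymptotic compliance* with deadlines $d_i>0$. Compliance implies that for all $t,\eta>0$, with probability tending to 1, every class-$i$ customer admitted in $(0,t]$ stays at most $(d_i+\eta)/\sqrt n$. The following statement is conjectured there. To my knowledge it has remained open.

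**Corollary.** *Let $\mathcal X=\prod_i[0,\lambda_id_i]$. Every asymptotically compliant sequence of admissible controls satisfies $\liminf_nJ^n\ge V(x_0)$.*

*Proof.* Passing to a subsequence, we may assume the costs are bounded. Fix $t,\eta>0$. Then $Z_i(t/2)/\sqrt n$ is bounded in probability, while $A_i(t/2)$ is of order $n$. So, with probability tending to 1, some class-$i$ customer is admitted by time $t/2$ and leaves by time $t$. Service is in order of arrival, so the initial customers of that class have also left.

By compliance, every class-$i$ customer present at time $t$ then arrived during the last $(d_i+\eta)/\sqrt n$ time units. The number of such arrivals, divided by $\sqrt n$, tends to $\lambda_i(d_i+\eta)$ in probability, because $\xi_i$ has a continuous limit. Since $\eta$ is arbitrary, (1) holds, and part (i) of the theorem applies. ∎

## References

1. R. Atar and M. Shifrin, An asymptotic optimality result for the multiclass queue with finite buffers in heavy traffic, *Stochastic Systems* 4 (2014), 556–603. Our comments refer to the version arXiv:1412.6775.
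2. J. M. Harrison and M. I. Taksar, Instantaneous control of Brownian motion, *Math. Oper. Res.* 8 (1983), 439–453.
3. J. M. Harrison and R. J. Williams, Workload reduction of a generalized Brownian network, *Ann. Appl. Probab.* 15 (2005), 2255–2295.
4. E. Plambeck, S. Kumar and J. M. Harrison, A multiclass queue in heavy traffic with throughput time constraints: asymptotically optimal dynamic controls, *Queueing Syst.* 39 (2001), 23–54.
5. A. Budhiraja and A. P. Ghosh, Diffusion approximations for controlled stochastic networks: an asymptotic bound for the value function, *Ann. Appl. Probab.* 16 (2006), 1962–2006.
6. A. Cohen, Asymptotic analysis of a multiclass queueing control problem under heavy-traffic with model uncertainty, arXiv:1710.00968.
7. A. Cohen, On singular control problems, the time-stretching method, and the weak-M1 topology, arXiv:1905.02608.
8. M. Shifrin, An asymptotically optimal policy and state-space collapse for the multi-class shared queue, arXiv:1503.02603.
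9. R. Atar and A. Cohen, Asymptotically optimal control for a multiclass queueing model in the moderate deviation heavy traffic regime, arXiv:1510.04127.
10. B. Ata and I. Gurvich, On optimality gaps in the Halfin–Whitt regime, arXiv:1203.1723.
11. G. Barles and P. E. Souganidis, Convergence of approximation schemes for fully nonlinear second order equations, *Asymptotic Anal.* 4 (1991), 271–283.
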